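\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bH}{{\bf H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title{A short proof of the pinching theorem for\\ Willmore submanifolds in a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
{\bf Abstract:} Let $x:M^n\to S^{n+p}$ be a compact critical point of the Willmore functional $\int_M(S-nH^2)^{n/2}dv$. H.~Li proved that $M$ satisfies an integral inequality of Simons' type, and deduced a pinching theorem which singles out the {\it Willmore tori} and the {\it Veronese surface}. We give a short, self-contained proof by differentiating the functional once, in the direction of the mean curvature vector. The proof uses no Euler--Lagrange equation, no Moebius geometry and no earlier classification theorem, and it allows umbilic points in every dimension.
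\end{minipage}
\end{center}

\section*{1. Introduction}

Let $x:M\to S^{n+p}$ be an immersion of a compact connected manifold without boundary, of dimension $n\geq2$, into the unit sphere. In orthonormal frames, write $A_\alpha=(h^\alpha_{ij})$ for the matrices of the second fundamental form $h$ and $\bH=\sum_\alpha H^\alpha e_\alpha$ for the mean curvature vector, where $H^\alpha=\frac1n{\rm tr}A_\alpha$. Matrices carry the inner product $\la X,Y\ra={\rm tr}(XY^t)$. We put
\[
H=|\bH|,\quad S=\sum_\alpha|A_\alpha|^2,\quad B_\alpha=A_\alpha-H^\alpha I,\quad
\rho^2=\sum_\alpha|B_\alpha|^2=S-nH^2.
\]
Thus the $B_\alpha$ represent the trace-free part $B$ of $h$. For a normal field $\xi=\sum_\alpha\xi^\alpha e_\alpha$, let $A_\xi=\sum_\alpha\xi^\alpha A_\alpha$ and $B_\xi=\sum_\alpha\xi^\alpha B_\alpha$.

One calls $M$ a {\it Willmore submanifold} if $x$ is a critical point of
\[
W(x)=\int_M\rho^n\,dv.
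\]
Denote by $W'(\xi)$ the derivative of $W$ along a variation of $x$ with velocity $\xi$, for instance $(x+t\xi)/|x+t\xi|$. Our starting point is the following formula, in which $\rho^{n-2}$ means $1$ when $n=2$.

\medskip
{\bf Theorem 1.1} {\it Every compact submanifold $M^n$ of $S^{n+p}$ satisfies
\[
W'(\bH)=\int_M\rho^{n-2}\Big\{\tfrac12\Delta\rho^2-|\nabla B|^2-n\big(H^2\rho^2-|B_\bH|^2\big)+Q-n\rho^2\Big\}dv,
\tag{1.1}
\]
where $Q=\sum_{\alpha,\beta}\big(\la B_\alpha,B_\beta\ra^2+|[B_\alpha,B_\beta]|^2\big)$.}

\medskip
Two examples appear in the pinching theorems below.

\medskip
{\bf Example 1} (see [7], [11]). For $1\leq m\leq n-1$ and $r,s>0$ with $r^2+s^2=1$, consider the hypersurface
\[
T_{m,r}=S^m(r)\times S^{n-m}(s)\subset S^{n+1}.
\]
Its principal curvatures are $s/r$ along the first factor and $-r/s$ along the second. Hence $\nabla h=0$ and
\[
\rho^2=\frac{m(n-m)}{n\,r^2s^2},\qquad W(T_{m,r})=C\,r^{m-n}s^{-m},
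\tag{1.2}
\]
where $C>0$ depends only on $m$ and $n$. The value $r^2=m/n$ gives the minimal {\it Clifford torus} $C_{m,n-m}$, and $r^2=(n-m)/n$ gives the {\it Willmore torus} $W_{m,n-m}$.

\medskip
{\bf Example 2} (see [5]). Identify $\mathbb R^5$ with the trace-free symmetric $3\times3$ matrices. The matrices $\sqrt{3/2}\,(uu^t-\frac13I)$, with $u\in\mathbb R^3$ and $|u|=1$, form the {\it Veronese surface}. It is an embedded minimal projective plane in $S^4$ with $S=4/3$.

\medskip
We say that $M$ {\it is} one of these examples if, after an isometry of the sphere, $x$ is a covering map onto it. The classical pinching theorem concerns minimal submanifolds.

\medskip
{\bf Theorem 1.2} (Simons [15], Lawson [9], Chern--do Carmo--Kobayashi [5]) {\it If $M^n\to S^{n+p}$ is compact and minimal, then $\int_MS\big(\frac{n}{2-1/p}-S\big)dv\leq0$. If also $S\leq\frac{n}{2-1/p}$, then $M$ is totally geodesic, a Clifford torus ($p=1$), or the Veronese surface ($n=p=2$).}

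\medskip
The purpose of this paper is to give a short proof of its analogue for $W$.

\medskip
{\bf Theorem 1.3} (H. Li [13]) {\it If $M^n\to S^{n+p}$, $n\geq2$, is a compact Willmore submanifold, then
\[
\int_M\rho^n\Big(\frac{n}{2-1/p}-\rho^2\Big)dv\leq0.
\tag{1.3}
\]
Suppose in addition that $\rho^2\leq\frac n{2-1/p}$ on $M$ and that $M$ is not totally umbilic. Then $\rho^2\equiv\frac n{2-1/p}$, and either $p=1$ and $M$ is a Willmore torus $W_{m,n-m}$, or $n=p=2$ and $M$ is the Veronese surface.}

\medskip
{\it Remark 1.1.} Li treated the cases $p=1$ and $n=2$ earlier, in [11] and [12]. His proof in [13] derives the Euler--Lagrange equation of $W$ from Wang's Moebius geometry [17], and excludes umbilic points when $n=3,5$. It then multiplies that equation by $\bH$ and combines it with Simons' identity, through a refined gradient estimate and a series of integrations by parts. The equality case rests on the classification theorems of [5] and [11]. For related functionals see Guo--Li [6] and Chen--Wang [4]. The latter recover the pinching theorem, again from the Euler--Lagrange equation, with the help of the Cheng--Yau operator.

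\medskip
{\it Remark 1.2.} We keep Li's test direction $\bH$, but never pass to the Euler--Lagrange equation. Before any integration by parts, the first variation already contains the expression $\nabla^2H^\alpha+A_\alpha A_\bH$ which occurs in Simons' identity, so one substitution gives (1.1). Pointwise, this is the cancellation behind the known evolution equation of $\rho^2$ under mean curvature flow (Huisken [8], Andrews--Baker [2], Baker [3]); no flow is needed here. In the equality case we determine $h$ at a single point, and a linear ordinary differential equation then identifies both the tori and the Veronese surface.

\section*{2. Preliminaries}

We use adapted orthonormal frames: the $e_i$, $1\leq i\leq n$, are tangent to $M$, and the $e_\alpha$, $n+1\leq\alpha\leq n+p$, are normal. The equations of Gauss, Codazzi and Ricci read
\[
R_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}+\sum_\beta(h^\beta_{ik}h^\beta_{jl}-h^\beta_{il}h^\beta_{jk}),
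\tag{2.1}
\]
\[
h^\alpha_{ijk}=h^\alpha_{ikj},\qquad R_{\alpha\beta ij}=[A_\alpha,A_\beta]_{ij}.
\tag{2.2}
\]
Covariant derivatives are interchanged by the Ricci identity
\[
h^\alpha_{ijkl}-h^\alpha_{ijlk}=\sum_mh^\alpha_{mj}R_{mikl}+\sum_mh^\alpha_{im}R_{mjkl}+\sum_\beta h^\beta_{ij}R_{\beta\alpha kl}.
\tag{2.3}
\]
A trace of the Codazzi equation gives
\[
\sum_jB^\alpha_{ij,j}=(n-1)H^\alpha_{,i}.
\tag{2.4}
\]
We write $\Delta A_\alpha$ for the matrix $(\sum_kh^\alpha_{ijkk})$. For a normal field $\xi$, we write $\nabla^2\xi^\alpha$ for the matrix $(\xi^\alpha_{,ij})$ of its second covariant derivatives in the normal bundle.

\section*{3. Proof of Theorem 1.1}

{\bf The first variation.} Let $x_t$ be a variation with normal velocity $\xi$, and let a prime denote $\partial_t$ at $t=0$. We compute at the origin of normal coordinates for the initial metric, with $e_i=\partial_ix$ there. From $g_{ij}=\la\partial_ix,\partial_jx\ra$ we get $g_{ij}'=-2(A_\xi)_{ij}$, so
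\[
(g^{ij})'=2(A_\xi)_{ij},\qquad (dv)'=-n\la\bH,\xi\ra\,dv.
\]
As a vector of $\mathbb R^{n+p+1}$, the second fundamental form is $h_{ij}=\partial_i\partial_jx-\sum_k\Gamma^k_{ij}\partial_kx+g_{ij}x$. The $\Gamma^k_{ij}$ vanish at our point when $t=0$. Together with Weingarten's formula $\partial_i\xi=\nabla^\perp_i\xi-dx(A_\xi\partial_i)$, this gives
\[
\la h_{ij}',e_\alpha\ra=\la\partial_j\partial_i\xi,e_\alpha\ra+\xi^\alpha\delta_{ij}
=\big(\nabla^2\xi^\alpha-A_\xi A_\alpha+\xi^\alpha I\big)_{ij}.
\]
Now differentiate $\rho^2=\sum(g^{ik}g^{jl}-\frac1ng^{ij}g^{kl})\la h_{ij},h_{kl}\ra$, first in $h$ and then in $g$. Since $B_\alpha$ is symmetric and trace-free,
\begin{align*}
\tfrac12(\rho^2)'&=\sum_\alpha\la B_\alpha,\nabla^2\xi^\alpha-A_\xi A_\alpha\ra+2\sum_\alpha\la B_\alpha,A_\xi A_\alpha\ra\\
&=\sum_\alpha\la B_\alpha,\nabla^2\xi^\alpha+A_\alpha A_\xi\ra.
\end{align*}
The function $u\mapsto u^{n/2}$ is $C^1$ on $[0,\infty)$. We may therefore differentiate $W$ under the integral sign, whether or not there are umbilic points:
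\[
W'(\xi)=n\int_M\rho^{n-2}\Big\{\sum_\alpha\la B_\alpha,\nabla^2\xi^\alpha+A_\alpha A_\xi\ra-\rho^2\la\bH,\xi\ra\Big\}dv.
\tag{3.1}
\]

\medskip
{\bf Simons' identity} (cf. [15], [5]). By the Codazzi equation and (2.3),
\[
\sum_kh^\alpha_{ijkk}=\sum_kh^\alpha_{kijk}
=nH^\alpha_{,ij}+\sum_{k,m}h^\alpha_{mi}R_{mkjk}+\sum_{k,m}h^\alpha_{km}R_{mijk}+\sum_{k,\beta}h^\beta_{ki}R_{\beta\alpha jk}.
\]
By (2.1) and (2.2), the last three sums are, in order, the $(i,j)$ entries of
\begin{gather*}
(n-1)A_\alpha+nA_\alpha A_\bH-\sum_\beta A_\alpha A_\beta^2,\\
A_\alpha-nH^\alpha I+\sum_\beta\big(A_\beta A_\alpha A_\beta-\la A_\alpha,A_\beta\ra A_\beta\big),\\
\sum_\beta\big(A_\beta A_\alpha A_\beta-A_\beta^2A_\alpha\big).
\end{gather*}
Adding them and rearranging, we obtain
\[
n(\nabla^2H^\alpha+A_\alpha A_\bH)=\Delta A_\alpha-nB_\alpha+\sum_\beta\Big(\la A_\alpha,A_\beta\ra A_\beta+[A_\beta,[A_\beta,A_\alpha]]\Big).
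\tag{3.2}
\]
Take the inner product with $B_\alpha$ and sum over $\alpha$. Because $B_\alpha$ is trace-free, we have $\sum_\alpha\la B_\alpha,\Delta A_\alpha\ra=\frac12\Delta\rho^2-|\nabla B|^2$ and
\[
\la A_\alpha,A_\beta\ra\la B_\alpha,A_\beta\ra=\big(\la B_\alpha,B_\beta\ra+nH^\alpha H^\beta\big)\la B_\alpha,B_\beta\ra.
\]
Also $\la B_\alpha,[A_\beta,[A_\beta,A_\alpha]]\ra=|[B_\alpha,B_\beta]|^2$, since $[A_\beta,\cdot\,]$ is self-adjoint. Hence
\[
n\sum_\alpha\la B_\alpha,\nabla^2H^\alpha+A_\alpha A_\bH\ra=\tfrac12\Delta\rho^2-|\nabla B|^2-n\rho^2+Q+n|B_\bH|^2.
\]
Substituting this into (3.1) with $\xi=\bH$ gives (1.1). \hfill$\Box$

\section*{4. The Lemmas}

The first lemma is the algebraic estimate of Chern--do Carmo--Kobayashi [5]; we include its proof. Let $E_{ij}$ denote the matrix units.

\medskip
{\bf Lemma 4.1} {\it At every point, $Q\leq(2-\frac1p)\rho^4$. If equality holds with $p\geq2$ and $\rho>0$, then $p=2$ and, in a suitable adapted frame,}
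\[
B_{n+1}=\frac\rho2(E_{11}-E_{22}),\qquad B_{n+2}=\frac\rho2(E_{12}+E_{21}).
\tag{4.1}
\]

{\it Proof.} Choose the normal frame so that $\la B_\alpha,B_\beta\ra=\sigma_\alpha\delta_{\alpha\beta}$. For a fixed $\alpha$, choose the tangent frame so that $B_\alpha={\rm diag}(\lambda_1,\dots,\lambda_n)$. For $i\neq j$ we have $(\lambda_i-\lambda_j)^2\leq2(\lambda_i^2+\lambda_j^2)\leq2\sigma_\alpha$, so
\[
|[B_\alpha,B_\beta]|^2=\sum_{i,j}(\lambda_i-\lambda_j)^2(B^\beta_{ij})^2\leq2\sigma_\alpha\sigma_\beta.
\tag{4.2}
\]
As $\sum_\alpha\sigma_\alpha=\rho^2$, it follows that
\[
Q\leq\sum_\alpha\sigma_\alpha^2+2\sum_{\alpha\neq\beta}\sigma_\alpha\sigma_\beta=2\rho^4-\sum_\alpha\sigma_\alpha^2\leq\Big(2-\frac1p\Big)\rho^4.
\]

In the equality case every $\sigma_\alpha$ equals $\rho^2/p>0$, and (4.2) is an equality for $\beta\neq\alpha$. Take $\alpha=n+1$. A nonzero entry $B^\beta_{ij}$ with $\beta\neq\alpha$ then forces $\lambda_i=-\lambda_j\neq0$ and $\lambda_k=0$ for all other $k$. This determines the pair $\{i,j\}$, which we may take to be $\{1,2\}$. So the $p-1$ nonzero, mutually orthogonal matrices $B_\beta$ are all multiples of $E_{12}+E_{21}$. Therefore $p=2$, and (4.1) holds after adjusting the signs of the normals. \hfill$\Box$

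\medskip
The second lemma is a known uniqueness principle for parallel submanifolds. The idea of following a frame along geodesics goes back to Str\"ubing [16].

\medskip
{\bf Lemma 4.2} {\it Let $x:M^n\to S^{n+p}$ and $\tilde x:\tilde M^n\to S^{n+p}$ be compact connected submanifolds with parallel second fundamental forms. Suppose that $h^\alpha_{ij}(q)=\tilde h^\alpha_{ij}(\tilde q)$ in some adapted frames at some points $q$ and $\tilde q$. Then $x(M)$ and $\tilde x(\tilde M)$ are congruent.}

\medskip
{\it Proof.} After an isometry of the sphere, $x(q)=\tilde x(\tilde q)$ and the two frames coincide. Given $v\in\mathbb R^n$, transport the frame at $q$ along the geodesic $\exp_q(t\sum_iv_ie_i)$, using the tangent and normal connections. In $\mathbb R^{n+p+1}$ we then have
\[
\frac{dx}{dt}=\sum_iv_ie_i,\qquad
\frac{de_i}{dt}=\sum_{\alpha,j}h^\alpha_{ij}v_je_\alpha-v_ix,\qquad
\frac{de_\alpha}{dt}=-\sum_{i,j}h^\alpha_{ij}v_je_i.
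\]
The coefficients are constant because $\nabla h=0$. For $\tilde x$ we get the same linear system with the same initial values, and so the same curve in the sphere. By the Hopf--Rinow theorem these curves fill out both images. \hfill$\Box$

\medskip
If $\tilde x$ is an embedding, then $x$ is a local isometry of the compact manifold $M$ onto a copy of $\tilde M$, and hence a covering map.

\section*{5. The Proof of Theorem 1.3}

Put $c=2-1/p$. For $\varepsilon>0$,
\[
\int_M(\rho^2+\varepsilon)^{\frac{n-2}2}\Delta\rho^2\,dv=-\frac{n-2}2\int_M(\rho^2+\varepsilon)^{\frac{n-4}2}|\nabla\rho^2|^2dv\leq0,
\]
and letting $\varepsilon\to0$ gives $\int_M\rho^{n-2}\Delta\rho^2dv\leq0$. Since $W'(\bH)=0$, Theorem 1.1 yields
\[
\int_M\rho^n(c\rho^2-n)\,dv\geq\int_M\rho^{n-2}\Big\{|\nabla B|^2+n\big(H^2\rho^2-|B_\bH|^2\big)+\big(c\rho^4-Q\big)\Big\}dv.
\tag{5.1}
\]
The three terms in braces are non-negative, the second by the Cauchy--Schwarz inequality and the third by Lemma 4.1. This proves (1.3).

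Suppose now that $\rho^2\leq n/c$ and $\rho\not\equiv0$. Both sides of (5.1) must vanish. Thus $\rho^2$ takes only the values $0$ and $n/c$, and $\rho^2\equiv n/c$ by connectedness. Consequently
\[
\nabla B=0,\qquad |B_\bH|^2=H^2\rho^2,\qquad Q=c\rho^4.
\tag{5.2}
\]
By (2.4), $\bH$ is parallel as well, so $\nabla h=0$. Fix a point of $M$. Whenever $A_\alpha$ is diagonal and $i\neq j$ are such that $h^\beta_{ij}=0$ for all $\beta$, equations (2.1) and (2.3) with $(k,l)=(i,j)$ give
\[
0=(h^\alpha_{ii}-h^\alpha_{jj})R_{ijij}=(h^\alpha_{ii}-h^\alpha_{jj})\Big(1+\sum_\beta h^\beta_{ii}h^\beta_{jj}\Big).
\tag{5.3}
\]

\medskip
{\bf Case $p=1$.} By (5.3), any two distinct principal curvatures have product $-1$. As $\rho>0$, there are exactly two distinct ones. We write them as $s/r$ and $-r/s$, with $r,s>0$, $r^2+s^2=1$, and multiplicities $m$ and $n-m$. By Lemma 4.2, $x$ covers $T_{m,r}$. Changing $r$ is a variation of $x$, so (1.2) gives
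\[
0=\frac d{dr}\log(r^{m-n}s^{-m})=\frac{m-n}r+\frac{mr}{s^2}.
\]
Hence $r^2=(n-m)/n$, and $M$ is $W_{m,n-m}$.

\medskip
{\bf Case $p\geq2$.} By (5.2) and Lemma 4.1, $p=2$ and $B$ has the form (4.1). Then $|B_\bH|^2\leq\frac12H^2\rho^2$, so (5.2) forces $\bH=0$ and $A_\alpha=B_\alpha$. If $n\geq3$, then (5.3) with $\alpha=n+1$ and $(i,j)=(1,3)$ says that $\rho/2=0$, which is false. So $n=2$, $\rho^2=4/3$, and
\[
\nabla h=0,\qquad A_3=\frac1{\sqrt3}(E_{11}-E_{22}),\qquad A_4=\frac1{\sqrt3}(E_{12}+E_{21}).
\tag{5.4}
\]
In reaching (5.4) we used the Willmore condition only through $W'(\bH)=0$. The Veronese surface has $\bH=0$ and $\rho^2=4/3$, so it satisfies (5.4) too. By Lemma 4.2, $M$ is the Veronese surface. \hfill$\Box$

\medskip
{\it Remark 5.1.} Every minimal submanifold satisfies $W'(\bH)=0$, although it need not be Willmore. So the same argument proves Theorem 1.2; the only change is that for $p=1$ the radius $r$ is determined by $H=0$. This explains why the two theorems have the same pinching constant.

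\section*{6. Some Related Results}

Li [13] also improved the constant in higher codimension. His improvement is not needed for Theorem 1.3, but it follows from the same argument.

\medskip
{\bf Theorem 6.1} (H. Li [13]) {\it A compact Willmore submanifold $M^n\to S^{n+p}$ with $n,p\geq2$ satisfies $\int_M\rho^n(\frac23n-\rho^2)dv\leq0$. If also $\rho^2\leq\frac23n$, then $M$ is totally umbilic, or $n=2$ and $M$ is the Veronese surface in a totally geodesic $S^4$.}

\medskip
The additional ingredient is the inequality of A.-M.~Li and J.~Li [10]. We deduce it from Lu's estimate [14], which is (6.1) below. We prove that estimate by a weighted form of the Anderson--Morley bound for graph Laplacians [1].

\medskip
{\bf Lemma 6.1} ([10]) {\it If $p\geq2$, then $Q\leq\frac32\rho^4$. If equality holds and $\rho>0$, then in a suitable adapted frame (4.1) holds and all other $B_\alpha$ vanish.}

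\medskip
{\it Proof.} Keep the notation of the proof of Lemma 4.1. Fix $\alpha$, and for $i\neq j$ put
\[
w_{ij}=2\sum_{\beta\neq\alpha}(B^\beta_{ij})^2,\qquad d_i=\sum_{j\neq i}w_{ij},\qquad \mu_\alpha=\max_{\beta\neq\alpha}\sigma_\beta.
\]
The $B_\beta$ are orthogonal, so Bessel's inequality for the unit vector $(E_{ij}+E_{ji})/\sqrt2$ gives $w_{ij}\leq\mu_\alpha$. Hence
\[
d_i+d_j\leq\sum_{k<l}w_{kl}+w_{ij}\leq\rho^2-\sigma_\alpha+\mu_\alpha.
\]
When $w_{ij}>0$, the Cauchy--Schwarz inequality gives $(\lambda_i-\lambda_j)^2\leq(d_i+d_j)(\lambda_i^2/d_i+\lambda_j^2/d_j)$. Multiplying by $w_{ij}$ and summing, we find
\[
\sum_\beta|[B_\alpha,B_\beta]|^2=\sum_{i<j}w_{ij}(\lambda_i-\lambda_j)^2\leq(\rho^2-\sigma_\alpha+\mu_\alpha)\sigma_\alpha.
\tag{6.1}
\]
Let $a\geq b$ be the two largest of the $\sigma_\alpha$. Then
\[
Q\leq\rho^4+\sum_\alpha\mu_\alpha\sigma_\alpha=\rho^4+ab+a(\rho^2-a)\leq\rho^4+2a(\rho^2-a)\leq\tfrac32\rho^4.
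\]
Equality with $\rho>0$ requires $a=b=\rho^2/2$. Only two of the $B_\alpha$ are then nonzero, and Lemma 4.1 applies to this pair. \hfill$\Box$

\medskip
{\bf Proof of Theorem 6.1.} Repeat Section 5 with $c=3/2$, using Lemma 6.1 in place of Lemma 4.1. In the equality case we obtain $n=2$ and (5.4), with $A_\alpha=0$ for $\alpha\geq5$. The same holds for the Veronese surface in $S^4\subset S^{2+p}$, and Lemma 4.2 finishes the proof. \hfill$\Box$

\end{document}
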